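# THEORY OF DIELECTRIC HOLE BURNING AND LINE SHAPE BELOW THE HOMOGENEOUS WIDTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hole burning in a system of dipoles with distributed barriers and random electric fields is studied for a pump of arbitrary strength, form and duration. For dipoles with $N$ orientations in a strong pump of amplitude $E$, we prove that a hole of given depth cannot have edges narrower than a constant times $(k_BT/d^*E)^{N-2}$ on the logarithmic scale of relaxation times. Under a simple geometric condition, an explicit pulse sequence reaches this order with almost full depth. For $N\ge3$ the resolution is therefore not limited by the homogeneous width. The polarization left by the pump gives the joint distribution of relaxation time and random field without deconvolution, at any ratio of homogeneous to inhomogeneous broadening.

## 1 Introduction

The absorption line of a disordered dielectric is a superposition of the lines of dipole packets. A Debye packet contributes $1/(2\cosh\ln\omega\tau)$, a function of full width 2.63 in $\ln\tau$. A ripple $\cos(s\ln\tau)$ in the distribution of relaxation times is consequently damped in the spectrum by the factor $1/\cosh(\pi s/2)$, and fine structure is lost.

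Glinchuk and Kondakova [1] calculated such lines in the presence of random fields. They concluded that the line reproduces the underlying distribution when the homogeneous width $\Delta$ is much smaller than the inhomogeneous width $\Delta^*$, and that hole burning is impossible for $\Delta\gtrsim\Delta^*$. For the hole half-width they gave $\Delta\sqrt{1+S}$, where the saturation factor $S$ is proportional to $E^2$.

Holes have been observed in supercooled liquids [2] and in a relaxor ferroelectric [3]. Their microscopic theory was given by Diezemann [4] to second order in a sinusoidal pump, and higher orders of the nonlinear response have also been calculated [5]. The excitation profile of Ref. [4] is narrower than a Debye line, but only by a fixed factor, and its depth is small. Strong-field control of activated jumps [6] and selective pulses for spin ensembles [7] have been studied as well. To our knowledge, none of these works determines how narrow a deep hole in a relaxational spectrum can be.

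In the present paper we solve this problem, up to a constant factor, for dipoles with $N$ orientations and effective moment $d^*$. The smallest attainable width in $\ln\tau$ is

$$\delta\asymp\left(\frac{k_BT}{d^*E}\right)^{N-2},\qquad d^*E\gg k_BT. \tag{1}$$

For $N\ge3$ this removes the condition $\Delta\ll\Delta^*$, and it replaces broadening by the pump with narrowing.

The method comes from the problem of testing a coin with a finite memory. A time-dependent rule with very few states can decide the bias of a coin with vanishing error [8]. With $N$ states and $n$ tosses, the smallest detectable bias is of order $(\ln n)^{-(N-2)}$, by results of Brody and Verbin [9] and Steinberger [10]. We borrow from this work the nested amplification of Section 2.2 (see also [11]) and the induction on the number of states in Section 2.3. Three things are new here:

- A single electric field carries out the amplification for all packets at once.
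- The field amplitude takes the place of $\ln n$, however long the pump lasts.
- The resulting signal measures the distribution of disorder.

## 2 Theory of the Strongly Pumped Line

### 2.1 Dipoles in a Random Field

Consider independent dipoles, each occupying one of $N$ wells with unit vectors $\mathbf n_i$. Jumps between neighbouring wells go in both directions, connect all the wells, and are all equivalent under the symmetry of the site. Let $\mathbf h$ be the static random field and $\mathbf u(t)$ the pump, both in units of $k_BT/d^*$. The rate of the jump $i\to j$ is

$$w_{ij}(t)=\frac{e^{\mathbf a_{ij}\cdot\mathbf u(t)}}{\tau_{ij}},\qquad \tau_{ij}=\tau e^{-\mathbf a_{ij}\cdot\mathbf h},\qquad \mathbf a_{ij}=\alpha\mathbf n_j-(1-\alpha)\mathbf n_i. \tag{2}$$

Here $\tau=\tau_0e^{U/k_BT}$, $U$ is the barrier height, and $0<\alpha<1$. This is the Arrhenius law with moment $\alpha d^*(\mathbf n_i+\mathbf n_j)$ at the top of the barrier. It is the coupling used in [4], and for two opposite wells it reduces to Eq. (9) of [1]. All the vectors $\mathbf a_{ij}$ have the same length $a\le1$.

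A packet consists of the dipoles with given $(\tau,\mathbf h)$. The distribution $P$ of packets is arbitrary. A pump is any piecewise continuous field with $|\mathbf u(t)|\le\mathcal E=d^*E/k_BT$, applied during $0\le t\le t_p$ to a sample in equilibrium. With $p_i$ the well populations, the signal is

$$g=\int\phi\,dP,\qquad \phi(\tau,\mathbf h)=\sum_i f_i\,p_i(t_p),\qquad 0\le f_i\le1. \tag{3}$$

Every component of the polarization has this form, up to scale and offset. A waiting time and a probe may be counted as parts of the pump.

Let $\Lambda$ be the supremum of $|\partial\phi/\partial\ln\tau|$ over all pumps, all $f$ and all $\tau$, at given $\mathcal E$ and $\mathbf h$. A hole of depth $D$ has edges at least $D/\Lambda$ wide. Eq. (1) means that $\Lambda$ lies between two positive multiples of $\mathcal E^{N-2}$. Below, $C$ denotes constants depending only on $N$.

Let us first take $N=2$. A population then obeys $\dot p=-\tau^{-1}\nu(t)[p-\rho(t)]$, where $\nu>0$ and $0\le\rho\le1$ do not depend on $\tau$. Integrating from $t=-\infty$ with the variable $s=\int_t^{t_p}\nu\,dt'$, we find

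$$\phi=\int_0^\infty\tau^{-1}e^{-s/\tau}\psi(s)\,ds,\qquad 0\le\psi\le1,$$

with $\psi$ independent of $\tau$. Hence

$$\left|\frac{\partial\phi}{\partial\ln\tau}\right|=\left|\int_0^\infty(x-1)e^{-x}\psi(\tau x)\,dx\right|\le\frac1e. \tag{4}$$

No pump can burn a hole that is both deep and narrow in the two-orientable dipoles of [1].

For $N\ge3$ the construction will require that different jumps $\gamma=(ij)$ have different vectors $\mathbf a_\gamma$, that is,

$$\kappa=\min_{\gamma\ne\gamma'}\frac{|\mathbf a_\gamma-\mathbf a_{\gamma'}|^2}{2a}>0. \tag{5}$$

This holds for the usual arrangements of wells.

- *Triangle and tetrahedron.* The $\mathbf n_i$ are affinely independent, so $\mathbf a_{ij}$ determines $i$ and $j$ for every $\alpha$.
- *Octahedron, with 90° jumps.* The two nonzero components of $\mathbf a_{ij}$ have moduli $\alpha$ and $1-\alpha$. They identify the jump if $\alpha\ne1/2$.
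- *Cube, with jumps along edges.* Reversal of the first component of $(s_1,s_2,s_3)/\sqrt3$ has $\sqrt3\,\mathbf a=(-s_1,(2\alpha-1)s_2,(2\alpha-1)s_3)$. Again $\alpha\ne1/2$ suffices.

Rigid rotation of the dipole gives $\alpha=1/\sqrt2$ for the octahedron and $\alpha=\sqrt{3/8}$ for the cube.

### 2.2 Burning of a Narrow Hole

Put $\ell(q)=-\ln(1-q)$. Let $k$ be the largest number not exceeding $\kappa\mathcal E/2N$ for which $m=k/\ell(e^{-k})$ is an integer. This ratio grows continuously like $ke^k$, so $k=\kappa\mathcal E/2N-o(1)$. Also $m\le ke^k\le e^{2k}$. We suppose that $k\ge2$ and set

$$\delta=(2/k)^{N-2}\simeq\left(\frac{4N}{\kappa\mathcal E}\right)^{N-2}. \tag{6}$$

A frequency $\omega$ will fix the time scale of the pump. Write $x_\gamma=\ln\omega\tau_\gamma$, and say that a packet is *in range* if $|x_\gamma|\le k$ for every jump. Any fixed packet is in range when the field is strong enough.

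**Theorem 1.** *Let $N\ge3$ and $\kappa>0$. For any jump $\gamma$ and any $-k\le c_1<c_2\le k$ there are two wells $r,z$ and a pump of amplitude $\mathcal E$ and duration $t_p\le Ce^{-2k}/\omega$ with the following effect. A dipole in range ends in $r$ if $c_1<x_\gamma<c_2$, and in $z$ otherwise, except with probability at most*

$$2e^{-|x_\gamma-c_1|/\delta}+2e^{-|x_\gamma-c_2|/\delta}+Ce^{-k/2}. \tag{7}$$

*Proof.* We build the pump in five steps.

**(i) Pulses.** A pulse of area $s$ on the jump $\gamma$ is the field $\mathbf u=\mathcal E\mathbf a_\gamma/a$, applied for the time $se^{-a\mathcal E}/\omega$. The integrated rate of this jump is $se^{-x_\gamma}$. For any other jump, Eq. (5) gives $\mathbf a_{\gamma'}\cdot\mathbf a_\gamma/a\le a-\kappa$, so its integrated rate is at most $se^{k-\kappa\mathcal E}$.

All our pulses have $s\le e^{2k}$. A pulse with $s=e^{2k}$ is called a *push*. In the *ideal* motion only the addressed jump occurs, and a push produces it with certainty. For one pulse, the actual and ideal motions can be coupled so that they differ with probability at most

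$$Ne^{3k-\kappa\mathcal E}+\exp(-e^k)\le Ce^{-(2N-3)k}. \tag{8}$$

We use the ideal motion until step (v). Pushes along a spanning tree, starting from its leaves, collect all dipoles of a connected set of wells in any chosen well of that set. We call this a *sweep*.

**(ii) Nested sequences.** Fix $|c|\le k$. For a connected set $A$ of $j+1\ge2$ wells and $r\in A$, we define a sequence $Q(A,r)$. It leaves dipoles outside $A$ untouched. It takes a dipole from any well of $A$ to $r$ with probability $q_j$, and otherwise to a definite well $z\in A$.

Choose $z\ne r$ to be a leaf of a spanning tree of $A$. Then $A'=A\setminus\{z\}$ is connected and contains a neighbour $r'$ of $z$.

For $j=1$, push $z\to r$ and then apply a pulse of area $ke^c$ on $\gamma=(rz)$. This gives

$$q_1=\exp(-ke^{c-x_\gamma}).$$

For $j>1$, proceed as follows.

1. Push $z\to r'$.
2. Repeat $m_j$ times: apply $Q(A',r')$, then push $r'\to z$.
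3. Sweep $A'$ to $r$.

Each repetition traps a dipole of $A'$ in $z$ with probability $q_{j-1}$, whatever its position in $A'$. Therefore

$$q_j=(1-q_{j-1})^{m_j}. \tag{9}$$

We take $m_j=m$ for $j<N-1$, and $m_{N-1}=\lceil m/k\rceil$.

A *test* $(\gamma,c)$ is the sequence for all $N$ wells with its first push omitted. It leaves a dipole in $z$ where it is. Any other dipole ends in $r$ with probability $q_{N-1}$ and in $z$ otherwise. Only one jump $\gamma$ enters $q_{N-1}$, and by symmetry it can be any prescribed jump.

**(iii) Sharpness of a test.** Write $q_j=\exp(-ke^{y_j})$ for $j\le N-2$, and $q_{N-1}=\exp(-\mu e^{y_{N-1}})$, where $\mu=m_{N-1}\ell(e^{-k})$ lies in $[1,2]$. Eq. (9) becomes

$$y_1=c-x_\gamma,\qquad e^{y_{j+1}}=\frac{\ell(q_j)}{\ell(e^{-k})}. \tag{10}$$

Thus $y_{j+1}$ and $y_j$ have opposite signs. Since $\ell(q)/q$ increases with $q$,

$$|y_{j+1}|\ge|\ln(q_je^k)|=k|1-e^{y_j}|\ge\frac k2\min(|y_j|,1).$$

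As $k\ge2$, iteration gives $|y_{N-1}|\ge\min(|y_1|/\delta,\,k/2)$.

If $y_{N-1}>0$, then $q_{N-1}\le e^{-y_{N-1}}$. Otherwise $1-q_{N-1}\le2e^{y_{N-1}}$. Put $\sigma=(-1)^{N-1}$. The test therefore sends a dipole from outside $z$ into $z$ exactly when $\sigma(x_\gamma-c)>0$, with error probability at most

$$2e^{-|x_\gamma-c|/\delta}+2e^{-k/2}. \tag{11}$$

**(iv) Two edges.** After a test the dipoles form two groups, in $r$ and in $z$. Either group can be moved to any well without mixing with the other. Indeed, the wells are equivalent and $N\ge3$, so each has at least two neighbours. We push the chosen group along a path, and whenever the other group occupies the next well, we first push that group to a different neighbour.

For $\sigma=1$, sweep all dipoles to $r$ and apply the test $(\gamma,c_1)$. Move the group with $x_\gamma<c_1$ into $z$, so that the other group is outside $z$. Then apply the test $(\gamma,c_2)$. The dipoles with $c_1<x_\gamma<c_2$ end in $r$, and all others end in $z$. For $\sigma=-1$, exchange the two tests and move the group with $x_\gamma>c_2$ between them. The errors (11) of the two tests add.

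**(v) Actual motion.** The pump contains at most $Cm^{N-2}\le Ce^{2(N-2)k}$ pulses. By Eq. (8), the actual motion departs from the ideal one with probability at most $Ce^{-k}$. This proves (7).

There are at least six vectors $\mathbf a_\gamma$, and in three dimensions they cannot all make obtuse angles with one another. Hence $\kappa\le a$, and $\omega t_p\le Ce^{(2N-2)k-a\mathcal E}\le Ce^{-2k}$. ∎

Across the interval $|x_\gamma|\le2\delta$, a sweep followed by the test $(\gamma,0)$ changes the final population of $r$ by at least $1-4e^{-2}-Ce^{-k/2}$. For fixed $\mathbf h$ and large $\mathcal E$ it follows that

$$\Lambda\ge\frac1{10\,\delta}. \tag{12}$$

### 2.3 Limit of Narrowing

We now show that no pump does better in order of magnitude. Condition (5) is not needed here.

**Theorem 2.** *For every pump of amplitude at most $\mathcal E$, whatever its form and duration,*

$$\left|\frac{\partial\phi}{\partial\ln\tau}\right|+|\nabla_{\mathbf h}\phi|\le C(1+\mathcal E+|\mathbf h|)^{N-2}. \tag{13}$$

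We need a martingale form of Steinberger's bound [10], which we prove in full.

**Lemma.** *Let $X_0,\dots,X_n$ be a Markov chain with $N\ge2$ states, any initial distribution, and transition matrices $\Pi_1,\dots,\Pi_n$. For $0\le f\le1$, put $v_t=\Pi_{t+1}\cdots\Pi_nf$ and $M_t=v_t(X_t)$. Let $V_N(n)$ be the supremum of $\sum_t\langle|M_t-M_{t-1}|\rangle$ over all such data. Then $V_N(n)\le C(\ln n)^{N-2}$ for $n\ge2$.*

*Proof.* The sequence $M_t$ is a martingale. Moreover, $\min v_t$ does not increase with $t$, and $\max v_t$ does not decrease.

For $N=2$, the value $M_{t-1}$ is one of the two extremes of $v_{t-1}$. If it is the minimum, the negative part of the next increment is at most $\min v_{t-1}-\min v_t$. The increment has zero mean, so its mean modulus is at most twice this amount. The maximum is treated in the same way. Summation gives $V_2\le2$.

For $N\ge3$, generate each step independently as follows. Draw a map $G_t^0$ of the states, with independent values $G_t^0(i)$ distributed according to row $i$ of $\Pi_t$. Obtain $G_t^1$ by redrawing the value at one uniformly chosen state $I_t$. Toss a fair bit $\beta_t$ and set $X_t=G_t^{\beta_t}(X_{t-1})$. This reproduces the chain.

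Now disclose all the maps, and disclose each bit independently with probability $1/2$. Given these data, $X$ is again a Markov chain. Denote its functions by $\tilde v_t$ and its martingale by $\tilde M_t$. The function $\tilde v_t$ depends only on the data of steps after $t$, and its mean is $v_t$.

With probability $1/2N$, independently of $X_{t-1}$, the bit $\beta_t$ is hidden and $I_t=X_{t-1}$. In that case

$$|\tilde M_t-\tilde M_{t-1}|=\tfrac12|\tilde v_t(Y)-\tilde v_t(Y')|,$$

where $Y,Y'$ are independent successors of $X_{t-1}$. Jensen's inequality, applied to the later data and then to $Y'$, yields

$$\langle|\tilde M_t-\tilde M_{t-1}|\rangle\ge\frac1{4N}\langle|M_t-M_{t-1}|\rangle. \tag{14}$$

Call a step *active* if $G_t^0\ne G_t^1$. Only active steps change $\tilde M$. Call an active step a *bottleneck* if its bit is disclosed and the selected map is not a permutation.

Two permutations cannot differ at exactly one point. Given the maps, each active step is therefore a bottleneck with probability at least $1/4$, independently of the others. Put $L=\lceil7\ln n\rceil$. Except with probability $n(3/4)^L\le1/n$, every $L$ consecutive active steps include a bottleneck. The exceptional data contribute at most 1 to $\sum_t\langle|\tilde M_t-\tilde M_{t-1}|\rangle$.

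Fix data that are not exceptional. At a bottleneck, $X_t$ lies in a known set of at most $N-1$ states. The mean absolute changes of $\tilde M$ between consecutive bottlenecks thus sum to at most $V_{N-1}(n)$.

If $s<s'$ are consecutive bottlenecks, the martingale property gives $\langle|\tilde M_t-\tilde M_s|\rangle\le\langle|\tilde M_{s'}-\tilde M_s|\rangle$ for $s\le t\le s'$. Each of the at most $L$ active steps in $(s,s']$ contributes at most twice the right-hand side. The initial and final stretches contribute at most $L$ each. Together with (14), this gives

$$V_N(n)\le4N\,[\,2LV_{N-1}(n)+2L+1\,],$$

and the lemma follows by induction. ∎

*Proof of Theorem 2.* Let $v_i(t)$ be the mean final value of $f$ for a dipole that is in well $i$ at time $t$. It obeys $\dot v_i=-\sum_jw_{ij}(v_j-v_i)$. A variation $dw_{ij}$ of the rates changes $\phi$ by $\int\sum_{ij}p_i\,dw_{ij}\,(v_j-v_i)\,dt$. Define

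$$J=\int_0^{t_p}\sum_{ij}p_iw_{ij}|v_j-v_i|\,dt. \tag{15}$$

Then $|\partial\phi/\partial\ln\tau|\le J$ and $|\nabla_{\mathbf h}\phi|\le J+1$. The added unit bounds the contribution of the initial populations $p_i(0)\propto e^{\mathbf n_i\cdot\mathbf h}$, which is the covariance of $\mathbf n_i$ and $v_i(0)$.

We first show that the early part of a long pump is forgotten. Measure time in units of $\tau$ and put $b=\mathcal E+|\mathbf h|$. Every allowed rate lies between $e^{-b}$ and $e^b$, and the escape rate from a well is at most $W=Ne^b$.

During a time $1/W$, a dipole follows a prescribed path of $l<N$ jumps with probability at least $e^{-1}(e^{-b}/W)^l/l!$. Any well is therefore reached from any well with probability at least

$$\epsilon=\frac{(Ne^{2b})^{-N}}{e\,N!}.$$

Going backward in time, each such interval multiplies $\max v-\min v$ by at most $1-\epsilon$. Its contribution to $J$ is at most the value of this difference at its later end. With $K=\lceil\epsilon^{-2}\rceil$, all times earlier than $t_p-K/W$ contribute at most $(1-\epsilon)^K/\epsilon\le1$.

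Divide the remaining part of the pump into $n=K^2$ equal steps and put $\eta=1/K$. Within a step $[t',t'']$, the integrated escape rate is at most $\eta$. Each $v_i$ changes by at most $\eta$, and $\sum_i|p_i(t)-p_i(t')|\le2\eta$.

Let $M$ be the martingale $v_{X(t)}(t)$, where $X(t)$ is the occupied well. Keeping only histories with exactly one jump in the step, we obtain

$$\langle|M(t'')-M(t')|\rangle\ge e^{-\eta}\int_{t'}^{t''}\sum_{ij}p_i(t')w_{ij}(t)|v_j(t'')-v_i(t')|\,dt\ge J_{\rm step}-5\eta^2.$$

Here $J_{\rm step}$ is the part of (15) belonging to the step. The changes of $p$ and of $v$ cost $2\eta^2$ each, and the factor $e^{-\eta}$ costs $\eta^2$.

Summation gives $J\le V_N(n)+6$. Since $\ln n\le C(1+b)$, the lemma proves (13). ∎

Eqs. (12) and (13) together establish Eq. (1).

## 3 Discussion

### 3.1 Hole Burning

With $S\propto E^2$, the optimal width varies as $S^{-(N-2)/2}$, whereas the law of [1] gives $\sqrt{1+S}$. For three, four, six and eight orientations it falls as $E^{-1}$, $E^{-2}$, $E^{-4}$ and $E^{-6}$. Each added well stores the outcome of repeated trials in the other wells and multiplies the selectivity by a factor of order $\mathcal E$.

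Some condition like (5) is necessary. For the cube with $\alpha=1/2$, the three Cartesian components move as independent two-well dipoles, and Eq. (4) gives $\Lambda\le3/e$.

The known general bounds on kinetic sensitivity do not give this law. The logarithmic sensitivity of a steady state is at most the number of states [12], but Eq. (12) shows that a driven system has no bound in terms of $N$ alone. Bounds through the mean number of jumps [13] do apply to driven systems. That number, however, is unbounded for long pumps, while (13) does not depend on the duration.

Theorem 1 leaves the unselected dipoles in the well $z$. The hole is then the difference between this run and a run that sweeps all dipoles to $z$.

For pure barrier disorder, $\mathbf h=0$, the background can instead be returned to equilibrium. Alternate pulses on $(ij)$ and $(ji)$ with areas $\theta e^{-2k}$ and $(1-\theta)e^{-2k}$, for $\lceil e^{4k}\rceil$ periods. One ideal period transforms the share $p$ of well $j$ in this pair by

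$$p\mapsto[1-(1-p)e^{-\theta\xi}]\,e^{-(1-\theta)\xi},\qquad \xi=\frac{e^{-2k}}{\omega\tau}\in[e^{-3k},e^{-k}].$$

This map contracts by $e^{-\xi}$ and has the fixed point $\theta+O(\xi)$. The total area is of the order of one push, so stray jumps are bounded as in (8). A group can thus be divided in any prescribed ratio, with error $O(e^{-k})$ for every $\tau$ in range.

The wells other than $r$ form a connected set, because this is true of $z$ and all wells are equivalent. Working within that set, split off the fraction $1/N$ of the background, push it into $r$, and spread the rest evenly. Up to the error (7), the selected packets are now fully oriented and all other packets in range are in equilibrium.

Spectral diffusion during the pump is easily bounded. If the parameters of a dipole are renewed at a rate at most $\Gamma$, the error increases by at most $\Gamma t_p\le Ce^{-2k}\Gamma/\omega$. This is small even when $\Gamma$ is comparable to the selected relaxation rate.

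### 3.2 Distribution of Relaxation Time and Random Field

After the pump of Theorem 1, the mean moment of a dipole is $d^*[g\mathbf n_r+(1-g)\mathbf n_z]$, where $g$ is the selected fraction. This holds up to a term of order $e^{-k}+P_{\rm out}$, where $P_{\rm out}$ is the weight of the packets out of range.

Let $F$ be the density of $\ln\tau_\gamma$, the logarithm of the field-shifted Arrhenius time. Choose $c_2=-c_1=c$ and scan $\omega$, which only rescales the pump in time. Integration of (7) gives the line shape

$$g(\omega)=\int_{-c}^{c}F(x-\ln\omega)\,dx+R,\qquad |R|\le8\delta\sup F+Ce^{-k/2}+P_{\rm out}. \tag{16}$$

This has the form of the convolution in [1], with the Debye function replaced by a rectangle of adjustable width. If $P$ has bounded support in $(\ln\tau,\mathbf h)$ and $F$ is Lipschitz, the choice $c=\sqrt\delta$ gives

$$\frac{g(\omega)}{2c}=F(-\ln\omega)+O(\sqrt\delta).$$

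The line thus tends to the distribution itself, whatever the ratio $\Delta/\Delta^*$.

The random field can also be separated from the barrier. Suppose the wells are not coplanar. Since $\mathbf a_{ij}-\mathbf a_{ji}=\mathbf n_j-\mathbf n_i$, there are four affinely independent vectors $\mathbf a_{\gamma_1},\dots,\mathbf a_{\gamma_4}$. The quantities $x_l=\ln\omega\tau-\mathbf a_{\gamma_l}\cdot\mathbf h$ are then linear coordinates in the space of $(\ln\omega\tau,\mathbf h)$.

After a sweep, apply the tests $(\gamma_l,c_l)$ in succession, each time moving the rejected group to the well $z$ of the next test. Let $g$ be the fraction that passes all four. By (8) and (11), for any $P$ and any $\lambda>0$,

$$P\{\sigma(x_l-c_l)<-\lambda\delta\ \text{for all }l\}-R'\le g\le P\{\sigma(x_l-c_l)<\lambda\delta\ \text{for all }l\}+R', \tag{17}$$

where $R'=8e^{-\lambda}+Ce^{-k/2}+P_{\rm out}$.

The polarization therefore gives the joint cumulative distribution of the barrier and all three components of the random field, with resolution of order $\delta$. No independence or special form of the distribution is assumed.

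At fixed accuracy of measurement this resolution is optimal. By Theorem 2, for $|\mathbf h|\le\mathcal E$, displacing all packets by at most $\zeta$ changes the signal of any pump by at most $C\zeta\mathcal E^{N-2}$.

### 3.3 Conditions of Applicability

The results are proved for the model (2), with independent dipoles, common axes and a common moment. The barriers must be high enough for the Arrhenius law to hold during the pulses. Heating and resonant lines are not treated. The narrowing concerns the choice of packets and the line recorded against the pump frequency. In a weak probe, a selected packet still has its own homogeneous line.

The constants have not been optimized, and they are unfavourable. For the triangle with $\alpha=1/2$, one has $\kappa=\sqrt3/4$ and $\delta\simeq28/\mathcal E$, so the guaranteed narrowing begins only when $d^*E$ is several tens of $k_BT$. The number of pulses in the construction also grows exponentially with $k$. Eq. (1) thus gives the limit of the method in principle, and how closely short sequences approach it at moderate fields remains open.
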